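\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.0cm]{geometry}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\PAC{\mathbf{PAC}}
\newcommand\Gal{\mathrm{Gal}}
\newcommand\Gr{\mathfrak{G}}
\newcommand\UU{\mathcal{U}}
\newcommand\Hahn[1]{#1(\!(\Delta)\!)}
\numberwithin{equation}{section}

\title{Decidable fragments of theories of pseudo-algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the quantifier prefixes for which the theory of pseudo-algebraically closed fields is decidable. The whole $\forall^*\exists^*\forall^*$-fragment is decidable, while the fragment consisting of sentences $\exists x\forall y\exists z\,\varphi$, with three single quantifiers, is already many-one equivalent to the full theory. This holds in every characteristic. As an application we obtain the same classification for equicharacteristic tame valued fields with pseudo-algebraically closed residue field.
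\end{abstract}
\maketitle

\section{Introduction}

\noindent
Once a theory is known to be undecidable, one would like to know how complicated a sentence must be for the undecidability to appear. For pure predicate logic this is the classical decision problem, and its solution is a list of the decidable quantifier prefixes, see \cite{BGG}. The aim of this work is to give the corresponding list for the theory of {\em pseudo-algebraically closed} (PAC) fields, that is, fields over which every geometrically integral variety has a rational point.

These fields originate in Ax's proof that the theory of finite fields is decidable \cite{Ax}. Their own theory was shown to be undecidable by Cherlin, van den Dries and Macintyre \cite{CDM} and by Ershov \cite{Ershov}, whereas its existential part is decidable \cite[Section 21.4]{FJ}. More recently, Anscombe and Fehm \cite{AF} began a systematic study of fragments of theories of fields, continued in \cite{AF26}. They reduce the existential theory of PAC fields to its one-quantifier fragment, and the existential theory of equicharacteristic henselian valued fields to that of their residue fields. They also show that the existential theories of all fields and of all large fields are many-one equivalent to Hilbert's tenth problem over $\mathbb{Q}$. By the negative solution of that problem announced in \cite{OpenAI}, these two classes are therefore undecidable already at the first level of the quantifier hierarchy.

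For PAC fields, we are not aware of an earlier determination of the level at which undecidability begins. We find that there is a single minimal undecidable prefix. By a {\em prefix} we mean a finite word in $\forall$ and $\exists$, each letter standing for one quantifier over one variable. A field is {\em bounded} if it has only finitely many separable extensions of each degree. Our main result is the following (proven in Section~\ref{proof:main}):

\begin{theorem}\label{thm:main}
Let $\pi$ be a prefix. The following are equivalent:
\begin{enumerate}[$(a)$]
\item The set of prenex sentences in the language of rings with prefix $\pi$ that hold in every PAC field is decidable.
\item The word $\exists\forall\exists$ is not a subsequence of $\pi$.
\end{enumerate}
The same is true if one restricts to PAC fields of a given characteristic, to perfect ones, to bounded ones, or in several of these ways at once.
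\end{theorem}

On the decidable side one algorithm handles all prefixes simultaneously. It comes from a small model property for absolute Galois groups (proven in Section~\ref{proof:dec}):

\begin{theorem}\label{thm:dec}
\begin{enumerate}[$(a)$]
\item Every $\exists^*\forall^*\exists^*$-sentence with parameters that holds in a PAC field $K$ holds in a separable algebraic extension of $K$ with finitely generated absolute Galois group.
\item The $\forall^*\exists^*\forall^*$-theory of each of the classes in Theorem~\ref{thm:main} is decidable.
\end{enumerate}
\end{theorem}

On the undecidable side we obtain the following (proven in Section~\ref{proof:undec}):

\begin{theorem}\label{thm:undec}
Let $p$ be zero or a prime.
\begin{enumerate}[$(a)$]
\item The set of sentences $\exists x\forall y\exists z\,\varphi(x,y,z)$, with $\varphi$ quantifier-free, that hold in every PAC field of characteristic $p$ is many-one complete among the computably enumerable sets. In particular it is many-one equivalent to the full theory of these fields. The same holds without fixing the characteristic.
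\item The set of such sentences that hold in every member of $\mathcal{K}$ is undecidable for every class $\mathcal{K}$ of PAC fields that contains all perfect PAC fields of characteristic $p$ with finitely generated absolute Galois group.
\end{enumerate}
\end{theorem}

Finally, both sides pass to valued fields (proven in Section~\ref{sec:valued}). Recall that in residue characteristic zero {\em tame} simply means henselian.

\begin{theorem}\label{thm:valued}
Let $p$ be zero or a prime, and consider the tame valued fields of equicharacteristic $p$ with PAC residue field, in the three-sorted language of valued fields. Their $\forall^*\exists^*\forall^*$-theory is decidable, and their $\pi$-theory is undecidable for every prefix $\pi$ that has $\exists\forall\exists$ as a subsequence.
\end{theorem}

The decidability proof resembles the one for the Bernays--Sch\"onfinkel class, with retracts of the absolute Galois group taking the place of finite substructures. For undecidability we borrow from \cite{CDM} the idea of coding a graph in a profinite group and passing to the universal Frattini cover, cf.~\cite[Chapter 28]{FJ}, and from the classical decision problem the use of tilings. The additional point is that a tiling problem can be expressed by a single finite embedding problem together with finitely many excluded quotients, and that over a PAC field each of the two homomorphisms in that embedding problem can be named by one field element.

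We should say what this work does not achieve. The central open problem behind \cite{AF} is the decidability of $\mathbb{F}_q(\!(t)\!)$. That field is not tame, and our results have no bearing on this problem or on the hypothesis (R4) used in \cite{AF}.

\section{Prefixes and PAC fields}

\noindent
In this section we fix notation and collect the known results that we use.

\subsection{Prefixes}

A {\em $\pi$-sentence} is a prenex sentence with prefix $\pi$, and the {\em $\pi$-theory} of a class is the set of $\pi$-sentences true in all its members. A prenex formula is $\Pi_2$, $\Pi_3$ or $\Sigma_3$ if its prefix has the form $\forall^*\exists^*$, $\forall^*\exists^*\forall^*$ or $\exists^*\forall^*\exists^*$, respectively, where blocks may be empty. We write $M\prec_\exists N$ if $M$ is existentially closed in $N$.

\begin{remark}\label{rem:sandwich}
Suppose that $M\subseteq M'\subseteq N$ with $M\prec N$ and $M'\prec_\exists N$. A $\Pi_2$-sentence with parameters from $M$ that holds in $M$ holds in $N$, and hence in $M'$. Naming witnesses, we see that also every $\Sigma_3$-sentence with parameters that holds in $M$ holds in $M'$.
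\end{remark}

\subsection{PAC fields}

For a field $K$ we write $K_s$ for a separable closure and $\Gal(K)$ for $\Gal(K_s/K)$. We denote by $e(K)\in\{0,1,\dots,\infty\}$ the size of a $p$-basis of $K$, with $e(K)=0$ in characteristic zero. Homomorphisms of profinite groups are continuous, and finite generation is meant topologically. We need the following facts.
\begin{enumerate}[(P1)]
\item The class of PAC fields has a computable axiomatization $\PAC$ and is closed under algebraic extensions. A PAC field is existentially closed in each regular extension, and its absolute Galois group is projective. Every field has a regular extension that is PAC \cite[11.3.2, 11.2.5, 11.3.5, 11.6.2, 13.4.6]{FJ}.
\item Let $E$ and $F$ be PAC fields, both separable over a field $K$, with $e(E)=e(F)$. If there is an isomorphism $\Gal(F)\to\Gal(E)$ that commutes with the restrictions to $K_s$, then $E$ and $F$ are elementarily equivalent over $K$ \cite[20.3.3]{FJ}.
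\item Every profinite group $H$ has a {\em universal Frattini cover} $\tilde H\to H$. This is an epimorphism such that $\tilde H$ is projective and no proper closed subgroup of $\tilde H$ maps onto $H$. Its kernel is pronilpotent \cite[Sections 22.1, 22.6]{FJ}. In particular $\tilde H$ is finitely generated if $H$ is finite.
\item A finitely generated profinite group has only finitely many homomorphisms to each finite group, each of its surjective endomorphisms is bijective, and it is determined among all profinite groups by its finite quotients \cite[Section 16.10]{FJ}.
\end{enumerate}

The next lemma is the realization theorem of Lubotzky and van den Dries, cf.~\cite[Section 23.1]{FJ}. We recall the proof since we need to keep track of separability.

\begin{lemma}\label{lem:realize}
Let $K$ be a field, $\Gamma$ a projective profinite group and $\rho:\Gamma\to\Gal(K)$ an epimorphism. Let $m\in\{0,1,\dots,\infty\}$, with $m=0$ in characteristic zero. Then $K$ has a regular PAC extension $F$ with $e(F)=e(K)+m$, together with an isomorphism $\Gal(F)\cong\Gamma$ under which restriction to $K_s$ becomes $\rho$.
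\end{lemma}

\begin{proof}
Let $X$ be the disjoint union of the sets $\Gamma/N$ with $N$ open and normal, and let $Y$ be a countably infinite set with trivial action. View both as sets of indeterminates, and let $\Gamma$ act on $K_s$ through $\rho$. The action on $K_s(X,Y)$ is faithful with open stabilizers, so this field is Galois with group $\Gamma$ over the fixed field $E_0$. Let $E_1$ be a regular PAC extension of $E_0$. The restriction $\Gal(E_1)\to\Gamma$ is surjective and so has a section. The fixed field $F_0$ of the image of the section is PAC and separable over $K(Y)$, and $\Gal(F_0)\cong\Gamma$ compatibly with $\rho$.

In characteristic zero let $F=F_0$. Otherwise let $B$ consist of a $p$-basis of $K$ and $m$ elements of $Y$. Extend $B$ to a $p$-basis $B\sqcup C$ of $F_0$ and let $F=F_0(C^{1/p^\infty})$. This field is PAC, has the same absolute Galois group as $F_0$, and has $p$-basis $B$. In both cases $F/K$ is separable and $\Gal(F)\to\Gal(K)$ is surjective, so $F/K$ is regular.
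\end{proof}

\section{The decidable fragment}

\noindent
We first approximate an arbitrary PAC field by algebraic extensions with finitely generated absolute Galois group, and then show that the sentences true in such extensions can be enumerated.

\subsection{Retracts}

\begin{definition}\label{def:KL}
Let $K$ be PAC, let $L/K$ be a finite Galois extension inside $K_s$, and let $H=\Gal(L/K)$. As $\Gal(K)$ is projective, the restriction $\Gal(K)\to H$ lifts to a homomorphism $\lambda:\Gal(K)\to\tilde H$. By (P3), $\lambda$ is surjective and has a section $s$. We fix such $\lambda$ and $s$, denote by $K_L$ the fixed field of $s(\tilde H)$ in $K_s$, and put $r_L=s\circ\lambda$. Thus $K_L$ is PAC, $\Gal(K_L)\cong\tilde H$, and $r_L:\Gal(K)\to\Gal(K_L)$ is an epimorphism with
\begin{equation}\label{eqn:retract}
 r_L(\sigma)|_L=\sigma|_L\quad\mbox{ for all }\sigma\in\Gal(K).
\end{equation}
\end{definition}

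\begin{proposition}\label{prp:sandwich}
Let $K$ be PAC. Let $\UU$ be an ultrafilter on the set of finite Galois extensions of $K$ that contains each of the sets $\{L: L\supseteq L_0\}$, and let $K'=\prod_LK_L/\UU$. Then there is a field $F$ such that $K\subseteq K'\subseteq F$, $K\prec F$ and $K'\prec_\exists F$.
\end{proposition}

\begin{proof}
Let $K^*$ be the ultrapower of $K$. Both $K^*$ and $K'$ are PAC. Since a $p$-basis of $K$ is one of each $K_L$, both are separable over $K$, and $e(K')=e(K)=e(K^*)$. We take their separable closures inside the ultrapower of $K_s$, on which the abstract groups
$$
 \mathcal{G}=\prod\nolimits_L\Gal(K)/\UU\quad\mbox{ and }\quad\mathcal{G}'=\prod\nolimits_L\Gal(K_L)/\UU
$$
act. The maps $r_L$ induce an epimorphism $r:\mathcal{G}\to\mathcal{G}'$. By \L{}o\'s's theorem, the Galois extensions of degree $n$ of an ultraproduct are the ultraproducts of Galois extensions of degree $n$ of the factors, and their Galois groups are the corresponding ultraproducts. In particular $\mathcal{G}$ has dense image in $\Gal(K^*)$, and $\mathcal{G}'$ has dense image in $\Gal(K')$.

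Let $N=\prod_LN_L/\UU$ be a Galois extension of $K'$ of degree $n$. The fixed field $M_L$ of $r_L^{-1}(\Gal(N_L))$ is Galois of degree $n$ over $K$, so $M=\prod_LM_L/\UU$ is Galois of degree $n$ over $K^*$. The two epimorphisms
$$
 \mathcal{G}\longrightarrow\Gal(M/K^*)\quad\mbox{ and }\quad\mathcal{G}\stackrel{r}{\longrightarrow}\mathcal{G}'\longrightarrow\Gal(N/K')
$$
have the same kernel. Hence the second one induces a continuous epimorphism $\Gal(K^*)\to\Gal(N/K')$. By density these are compatible as $N$ varies, and in the limit we get an epimorphism $\rho:\Gal(K^*)\to\Gal(K')$ that sends the restriction of each $g\in\mathcal{G}$ to the restriction of $r(g)$. Every $c\in K_s$ lies in almost all $L$, so $r(g)(c)=g(c)$ by (\ref{eqn:retract}). By density again, $\rho$ commutes with the restrictions to $K_s$.

Now apply Lemma~\ref{lem:realize} to $K'$ and $\rho$, with $m=0$. The resulting field $F$ is regular over $K'$, hence $K'\prec_\exists F$. It is separable over $K$, it satisfies $e(F)=e(K^*)$, and $\Gal(F)\cong\Gal(K^*)$ compatibly with the restrictions to $K_s$. By (P2), $F$ is elementarily equivalent to $K^*$ over $K$, that is, $K\prec F$.
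\end{proof}

Together with Remark~\ref{rem:sandwich} and \L{}o\'s's theorem this gives:

\begin{corollary}\label{cor:small}
Every $\Sigma_3$-sentence with parameters that holds in a PAC field $K$ holds in $K_L$ for some finite Galois extension $L/K$.
\end{corollary}

\subsection{Finite data}

For a finite group $H$ let $Q(H)$ be the class of finite quotients of $\tilde H$.

\begin{lemma}\label{lem:Q}
A finite group $G$ is in $Q(H)$ if and only if $G\times H$ has a subgroup $D$ that projects onto both factors and has no proper subgroup projecting onto $H$. In particular the relation $G\in Q(H)$ is decidable.
\end{lemma}

\begin{proof}
Given an epimorphism $\tilde H\to G$, the image of $\tilde H$ in $G\times H$ is such a $D$, by (P3). Conversely, given $D$, the map $\tilde H\to H$ lifts to a homomorphism $\tilde H\to D$, which is surjective by the condition on $D$.
\end{proof}

\begin{definition}
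A {\em datum} is a tuple $\mathbf{d}=(p,e,H,L,G,\beta)$, where
\begin{enumerate}[$(i)$]
\item $p$ is the characteristic of a prime field $P$, and $e\in\{0,1,\dots,\infty\}$, with $e=0$ if $p=0$,
\item $H$ is a finite group and $G\in Q(H)$, and
\item $L/P$ is a finite Galois extension and $\beta:G\to\Gal(L/P)$ is a homomorphism.
\end{enumerate}
A field $F$ {\em realizes} $\mathbf{d}$ if it is PAC of characteristic $p$ with $e(F)=e$ and $\Gal(F)\cong\tilde H$, and there are an embedding $j:L\to F_s$ and an epimorphism $\alpha:\Gal(F)\to G$ such that
\begin{equation}\label{eqn:datum}
 \sigma\circ j=j\circ\beta(\alpha(\sigma))\quad\mbox{ for all }\sigma\in\Gal(F).
\end{equation}
\end{definition}

By Lemma~\ref{lem:Q} the data can be listed effectively. The fields realizing $\mathbf{d}$ are the models of a theory $T_{\mathbf{d}}$ that is computable uniformly in $\mathbf{d}$. Indeed, by (P4) the condition $\Gal(F)\cong\tilde H$ says that the finite Galois groups over $F$ are exactly the members of $Q(H)$. The last condition asks for a Galois extension with group $G$ and an equivariant embedding of $L$ into it. Both are expressed by quantifying over coefficients of polynomials.

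\begin{lemma}\label{lem:data}
\begin{enumerate}[$(a)$]
\item Every datum is realized by some field.
\item If $K$ is PAC with $\Gal(K)\cong\tilde H$ for a finite group $H$, then for every sentence $\psi$ true in $K$ there is a datum $\mathbf{d}$ realized by $K$ with $T_{\mathbf{d}}\vdash\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose an epimorphism $\alpha:\tilde H\to G$ and lift $\beta\circ\alpha$ to a homomorphism $\rho:\tilde H\to\Gal(P)$. The fixed field of its image is perfect, and we apply Lemma~\ref{lem:realize} to this field with $m=e$.

For (b), consider the directed set of pairs $(N,L)$, where $N$ is an open normal subgroup of $\Gal(K)$ and $L\subseteq K_s$ is a finite Galois extension of the prime field $P$ that is fixed pointwise by $N$. Each pair gives a datum realized by $K$, with $G=\Gal(K)/N$ and $\beta$ the restriction, and a field realizing the datum of a pair also realizes those of all earlier pairs. By compactness it suffices to show that a field $F$ realizing all these data is elementarily equivalent to $K$. For each $(N,L)$, the set of pairs $(j,\alpha)$ satisfying (\ref{eqn:datum}) is nonempty, and it is finite by (P4). An element of the inverse limit of these sets consists of an embedding $P_s\to F_s$ and an epimorphism $\Gal(F)\to\Gal(K)$ that commutes with the restrictions to $P_s$. Both groups are isomorphic to $\tilde H$, so this epimorphism is an isomorphism by (P4), and $F\equiv K$ by (P2).
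\end{proof}

\subsection{Proof of Theorem~\ref{thm:dec}}\label{proof:dec}

Part (a) is Corollary~\ref{cor:small}. For (b), the $\Pi_3$-theory of PAC fields is computably enumerable by (P1). By Corollary~\ref{cor:small} and Lemma~\ref{lem:data}, a $\Pi_3$-sentence $\psi$ fails in some PAC field if and only if $T_{\mathbf{d}}\vdash\neg\psi$ for some datum $\mathbf{d}$. So the complement is computably enumerable too, and the theory is decidable. Passing from $K$ to $K_L$ changes neither the characteristic nor $e(K)$. The same argument therefore applies to a given characteristic and to perfect fields, using only data with the given $p$, respectively with $e=0$. Finally, each $K_L$ is bounded, so restricting any of these classes to its bounded members does not change its $\Pi_3$-theory.

\section{The undecidable fragment}

\noindent
We translate a tiling problem first into a condition on graphs, then into a condition on profinite groups, and finally into a sentence with three variables.

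\subsection{Tilings and graphs}

A {\em tile system} is a triple $\mathcal{T}=(T,\mathsf{H},\mathsf{V})$ with $T$ a nonempty finite set and $\mathsf{H},\mathsf{V}\subseteq T^2$. A {\em tiling} is a map $\theta:\mathbb{N}^2\to T$ with $(\theta(i,j),\theta(i+1,j))\in\mathsf{H}$ and $(\theta(i,j),\theta(i,j+1))\in\mathsf{V}$ for all $i,j$. It is {\em periodic} if it factors through $(\mathbb{Z}/m\mathbb{Z})^2$ for some $m\geq1$. By Berger \cite{Berger}, the tile systems without a tiling form a many-one complete computably enumerable set. By Gurevich and Koryakov \cite{GK}, no computable set contains all of them and none of the tile systems that have a periodic tiling. See also \cite[Section 3.1]{BGG}.

We fix $\mathcal{T}$ and let $C=T\sqcup\{1,2,3,4\}$.

\begin{definition}
A {\em graph} consists of two sets $A,B$ and relations $R_c\subseteq A\times B$ for $c\in C$. Its {\em edges} are the triples $(c,a,b)$ with $R_c(a,b)$. A {\em homomorphism} of graphs is a pair of maps that preserves each $R_c$. We write $a\to a'$ if $R_1(a,b)$ and $R_2(a',b)$ for some $b$, and $b\to b'$ if $R_3(a,b)$ and $R_4(a,b')$ for some $a$. A graph is {\em consistent} if for all $\tau,\tau'\in T$,
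\begin{align*}
 a\to a',\;R_\tau(a,b),\;R_{\tau'}(a',b)\quad&\Longrightarrow\quad(\tau,\tau')\in\mathsf{H},\\
 b\to b',\;R_\tau(a,b),\;R_{\tau'}(a,b')\quad&\Longrightarrow\quad(\tau,\tau')\in\mathsf{V}.
\end{align*}
For $\tau\in T$ let $\Theta_\tau$ be the graph on $\{a_0,a_1,a_2\}$ and $\{b_0,b_1,b_2\}$ with the five edges
$$
 (\tau,a_0,b_0),\quad(1,a_0,b_2),\quad(2,a_1,b_2),\quad(3,a_2,b_0),\quad(4,a_2,b_1).
$$
A graph is {\em rich} if $A$ and $B$ are nonempty and each $(a,b)\in A\times B$ is the image of $(a_0,b_0)$ under a homomorphism from some $\Theta_\tau$. It is {\em very rich} if these homomorphisms can be chosen injective.
\end{definition}

Note that a failure of consistency is witnessed by at most four edges, and that a graph with a homomorphism to a consistent graph is consistent.

\begin{lemma}\label{lem:graphs}
If there is a rich consistent graph, then $\mathcal{T}$ has a tiling. If $\mathcal{T}$ has a tiling, then there is a very rich consistent graph, which can be chosen finite if the tiling is periodic.
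\end{lemma}

\begin{proof}
In $\Theta_\tau$ we have $a_0\to a_1$ and $b_0\to b_1$. A rich graph thus contains sequences $a^0\to a^1\to\cdots$ and $b^0\to b^1\to\cdots$, and for all $i,j$ we can choose $\theta(i,j)\in T$ with $R_{\theta(i,j)}(a^i,b^j)$. If the graph is consistent, then $\theta$ is a tiling.

Conversely, let $\theta:I^2\to T$ be a tiling, where $I=\mathbb{N}$ or $I=\mathbb{Z}/m\mathbb{Z}$. Let $A=B=I\times\{0,1,2\}$. For $a\in A$ and $b\in B$ with first coordinates $i$ and $j$, let $R_\tau(a,b)$ mean $\theta(i,j)=\tau$, let $R_1(a,b)$ and $R_3(a,b)$ both mean $i=j$, let $R_2(a,b)$ mean $i=j+1$, and let $R_4(a,b)$ mean $j=i+1$. On both sides $\to$ is the successor relation on first coordinates, so the graph is consistent and rich. The second coordinates allow us to choose the homomorphisms injective.
\end{proof}

\subsection{Graphs and groups}

Choose distinct integers $k_c\geq8$ for $c\in C$ and let $n=140\max_ck_c$. Let $S_5\times S_7$ act on $\Omega=\{1,\dots,5\}\times\{1,\dots,7\}$, and form the wreath products
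$$
 W_c=S_{k_c}^{\,\Omega}\rtimes(S_5\times S_7),\quad c\in C.
$$
The group $W_c$ acts faithfully on $35k_c$ points, so any product of four of the $W_c$ embeds into $S_n$. Since the action on $\Omega$ is transitive and faithful, $A_{k_c}^{\,\Omega}$ is a minimal normal subgroup of $W_c$ with trivial centralizer, and so is the only minimal normal subgroup.

\begin{definition}
To a profinite group $\Gamma$ we attach the graph $\Gr(\Gamma)$ in which $A$ and $B$ are the sets of open normal subgroups with quotient $S_5$, respectively $S_7$, and $R_c(N,N')$ holds if there is an epimorphism $\Gamma\to W_c$ whose compositions with the projections to $S_5$ and $S_7$ have kernels $N$ and $N'$. To a graph $\Theta$ on $A,B$ we attach the profinite group
$$
 \Gamma(\Theta)=\Big(\prod_{\varepsilon}U_\varepsilon\Big)\rtimes(S_5^A\times S_7^B),
$$
where $\varepsilon=(c,a,b)$ runs over the edges of $\Theta$, and $S_5^A\times S_7^B$ acts on $U_\varepsilon=S_{k_c}^{\,\Omega}$ through its coordinates $a$ and $b$.
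\end{definition}

An epimorphism $\Gamma\to\Gamma'$ induces a homomorphism $\Gr(\Gamma')\to\Gr(\Gamma)$, and an injective homomorphism $\Theta'\to\Theta$ induces an epimorphism $\Gamma(\Theta)\to\Gamma(\Theta')$. Sending each vertex to the kernel of its coordinate projection is an injective homomorphism $\Theta\to\Gr(\Gamma(\Theta))$.

\begin{lemma}\label{lem:recover}
Let $\Gamma\to\Gamma(\Theta)\times S_n$ be an epimorphism with pronilpotent kernel. Then $\Theta\to\Gr(\Gamma)$ is an isomorphism, and every epimorphism $\Gamma\to S_n$ has the same kernel as the projection to $S_n$.
\end{lemma}

\begin{proof}
Let $\phi$ be an epimorphism from $\Gamma$ onto one of $S_5$, $S_7$, $S_n$, $W_c$. The target has a unique minimal normal subgroup, which is a power of a nonabelian simple group $A_k$. Hence $\phi$ is trivial on each closed normal subgroup that has no composition factor $A_k$. In particular we may assume that $\Gamma=\Gamma(\Theta)\times S_n$, and the claim about $S_n$ follows.

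If the target is $S_5$, then for the same reason $\phi$ factors through $S_5^A$. The images of the individual factors are commuting normal subgroups that generate $S_5$, so exactly one of them is nontrivial. Thus $\ker\phi$ is the kernel $N_a$ of a coordinate projection. The same argument applies to $S_7$, so $\Theta\to\Gr(\Gamma)$ is bijective.

Now let the target be $W_c$, and let $\phi$ witness $R_c(N,N')$. The quotient of $\Gamma$ by $\prod_\varepsilon U_\varepsilon$ has no composition factor $A_{k_c}$, so $\phi(U_\varepsilon)\neq1$ for some edge $\varepsilon$, necessarily of the form $(c,a,b)$. The subgroup $U'=A_{k_c}^{\,\Omega}$ of $U_\varepsilon$ is minimal normal in $\Gamma$, and $\phi(U')\neq1$ because $U_\varepsilon/U'$ is abelian. So $\phi$ maps $U'$ isomorphically onto the minimal normal subgroup of $W_c$. Computing on both sides the kernel of the permutation action of $\Gamma$ on the simple factors, we find $N_a\cap N_b=N\cap N'$. The quotient $S_5\times S_7$ has only one normal subgroup with quotient $S_5$ and only one with quotient $S_7$. Therefore $(N,N')=(N_a,N_b)$, and the edge $(c,N,N')$ comes from $\Theta$.
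\end{proof}

Let $\Theta_*$ be the union of the graphs $\Theta_\tau$ on their six common vertices, and put
$$
 G=S_5\times S_7\times S_n,\qquad\hat G=\Gamma(\Theta_*)\times S_n.
$$
The coordinates $a_0,b_0$ give an epimorphism $\hat G\to G$. Each $\Gamma(\Theta_\tau)$ is a retract of $\Gamma(\Theta_*)$ in the evident way.

\begin{definition}\label{def:admissible}
A subgroup $D\leq G$ is {\em bad} if $\Gr(D)$ is not consistent, or if $D\neq G$ and $D$ projects onto each of the three factors. A subgroup of $\hat G$ is {\em large} if it projects onto $\Gamma(\Theta_\tau)$ for some $\tau\in T$. A profinite group $\Gamma$ is {\em admissible} if
\begin{enumerate}[$(i)$]
\item there is an epimorphism $\Gamma\to G$,
\item no homomorphism $\Gamma\to G$ has bad image, and
\item every epimorphism $\Gamma\to G$ lifts to a homomorphism $\Gamma\to\hat G$ with large image.
\end{enumerate}
\end{definition}

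Both properties of subgroups are invariant under conjugation, and a subgroup containing a large one is large. The group $G$ itself is not bad, since $\Gr(G)$ has no edges.

\begin{proposition}\label{prp:groups}
If there is an admissible profinite group, then $\mathcal{T}$ has a tiling. If $\mathcal{T}$ has a tiling, then there is an admissible projective profinite group, which can be chosen finitely generated if the tiling is periodic.
\end{proposition}

\begin{proof}
Let $\Gamma$ be admissible. By Lemma~\ref{lem:graphs} it suffices to show that $\Gr(\Gamma)$ is consistent and rich. A failure of consistency would be witnessed by four epimorphisms onto groups $W_c$. Together these give a homomorphism $\Gamma\to S_n\leq G$ whose image has an inconsistent graph, contrary to $(ii)$. By $(i)$, both vertex sets are nonempty and there is an epimorphism $\Gamma\to S_n$. Given vertices $N\in A$ and $N'\in B$, we combine this epimorphism with the quotient maps by $N$ and $N'$ to get a homomorphism $\Gamma\to G$, which is surjective by $(ii)$. Now $(iii)$ gives an epimorphism $\Gamma\to\Gamma(\Theta_\tau)$, and the induced homomorphism $\Theta_\tau\to\Gr(\Gamma)$ sends $(a_0,b_0)$ to $(N,N')$.

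Conversely, let $\Theta$ be a very rich consistent graph as in Lemma~\ref{lem:graphs}, and let $\Gamma$ be the universal Frattini cover of $\Gamma(\Theta)\times S_n$. It is projective, and it is finitely generated if $\Theta$ is finite. Condition $(i)$ is clear. Let $\alpha=(\alpha_1,\alpha_2,\alpha_3):\Gamma\to G$ be a homomorphism. By Lemma~\ref{lem:recover}, the graph of its image maps to $\Theta$ and so is consistent. If all $\alpha_i$ are surjective, then by the same lemma they are, up to automorphisms of their targets, the projections to a coordinate $a$, to a coordinate $b$, and to $S_n$. So $\alpha$ is surjective, which proves $(ii)$. For such an $\alpha$, choose an injective homomorphism $\Theta_\tau\to\Theta$ that sends $(a_0,b_0)$ to $(a,b)$. It induces an epimorphism $\beta_0:\Gamma\to\Gamma(\Theta_\tau)$. All automorphisms of $S_5$ and $S_7$ are inner, so after conjugating $\beta_0$ we may assume that its coordinates at $a_0$ and $b_0$ are $\alpha_1$ and $\alpha_2$. Then $(\beta_0,\alpha_3):\Gamma\to\hat G$ is a lift of $\alpha$ with large image, which proves $(iii)$.
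\end{proof}

\subsection{Covers of the line and of the plane}

Fix a prime field $P$. Torsors under finite groups are finite \'etale covers, with the group acting on the right. Below, $D$ runs over representatives of the conjugacy classes of subgroups.

\begin{lemma}\label{lem:covers}
One can compute from $\mathcal{T}$ nonzero polynomials $d\in xP[x]$ and $\hat d\in P[x,y]$, a $G$-torsor $V$ over $U=\{d\neq0\}\subseteq\mathbb{A}^1_P$, a $\hat G$-torsor $\hat V$ over $\hat U=\{d\hat d\neq0\}\subseteq\mathbb{A}^2_P$, and polynomials $f_D\in P[x,Z]$ for $D\leq G$ and $\hat f_D\in P[x,y,Z]$ for $D\leq\hat G$, monic in $Z$, such that:
\begin{enumerate}[$(a)$]
\item $V$ is geometrically integral.
\item There is an equivariant morphism $\hat V\to V$ over $U$ all of whose geometric fibres are integral curves.
\item $V/D$ is the zero scheme of $f_D$ over $U$, and $\hat V/D$ is the zero scheme of $\hat f_D$ over $\hat U$.
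\item $\prod_Df_D$ is separable in $Z$ at every point of $U$, and $\prod_Df_D(x,y)$ divides $\hat d$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first realize $G$ regularly over $P(x)$, in the classical way. Assign to each $k\in\{5,7,n\}$ three primes of $P[x]$, all nine distinct. By approximation, choose a monic $g_k\in P[x][Z]$ of degree $k$ with the following local behaviour. Over the completions at its three primes, $g_k$ is the product of a separable Eisenstein polynomial, of degree $k$, $k-1$ and $2$ respectively, and a polynomial whose reduction is separable and prime to $Z$. At the other six primes $g_k$ has separable reduction. Let $E$ be the splitting field of $g_5g_7g_n$. An inertia group at one of the nine primes is transitive on the roots of the Eisenstein factor and fixes all other roots. The inertia groups belonging to $k$ therefore generate a doubly transitive subgroup of the factor $S_k$ that contains a transposition, which is all of $S_k$. So $\Gal(E/P(x))=G$, and as this group is generated by inertia groups, $E/P$ is regular.

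Next we realize $\hat G$ using many variables. Let $u_{a_0,i}$ and $u_{b_0,j}$ be the roots of $g_5$ and $g_7$. Adjoin to $E$ indeterminates $u_{a,1},\dots,u_{a,5}$ for $a=a_1,a_2$, indeterminates $u_{b,1},\dots,u_{b,7}$ for $b=b_1,b_2$, and for every edge $\varepsilon=(c,a,b)$ of $\Theta_*$ indeterminates $w_{\varepsilon,i,j,l}$ with $(i,j)\in\Omega$ and $1\leq l\leq k_c$. The group $\hat G$ acts faithfully on the resulting field $E'$, through $G$ on $E$ and by the natural permutations on the indeterminates. By interpolation there is for each edge a unique polynomial $h_\varepsilon(X,Y,Z)$ over $E'$, of degrees less than $5$, $7$ and $k_c$ in its three variables, such that
$$
 Z^{k_c}+h_\varepsilon(u_{a,i},u_{b,j},Z)=\prod\nolimits_l(Z-w_{\varepsilon,i,j,l})\quad\mbox{ for all }(i,j)\in\Omega.
$$
Let $\mathbf{t}=(t_1,\dots,t_N)$ list the coefficients of all $h_\varepsilon$ and, for each of the four new vertices $v$, the elementary symmetric functions of the $u_{v,i}$. These elements are $\hat G$-invariant, and adjoining roots successively shows that $[E':P(x,\mathbf{t})]\leq|\hat G|$. Hence $P(x,\mathbf{t})$ is the fixed field. Since $N$ equals the number of indeterminates, $\mathbf{t}$ is algebraically independent over $P(x)$.

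We thus have a $\hat G$-torsor $V'$ over a dense open subset of $\mathbb{A}^N_{P(x)}$, with an equivariant morphism to $\mathrm{Spec}(E)$ that makes $V'$ a geometrically integral $E$-variety. By Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jouanolou}, if a geometrically irreducible variety maps to an affine space with image of dimension at least two, then the preimage of a general hyperplane is geometrically irreducible. As $P(x)$ is infinite, we can apply this repeatedly with hyperplanes defined over $P(x)$. We obtain a line over $P(x)$ above which $V'$ is a geometrically irreducible $E$-curve, and this curve is smooth because it is \'etale over the line. Let $y$ be a coordinate on the line.

Choose for $f_D$ and $\hat f_D$ minimal polynomials of integral primitive elements of the fixed fields. The $f_D$ are separable and pairwise distinct, so their product is separable over $P(x)$. Spreading out gives $V$ and $\hat V$ satisfying (a), (c) and (d) for sufficiently divisible $d$ and $\hat d$. The generic fibre of $\hat V\to V$ is geometrically integral, so the same is true for all but finitely many fibres \cite[9.4.3]{FJ}, and enlarging $d$ gives (b).

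All these objects, with the actions and morphisms involved, are described by finitely many polynomials over $P$. Whether given polynomials describe objects satisfying (a)--(d) can be decided by elimination theory. So a search finds them.
\end{proof}

Let $K\supseteq P$ be a field and $x\in U(K)$. A point $v\in V(K_s)$ above $x$ determines a homomorphism $\alpha_x:\Gal(K)\to G$ by $\sigma(v)=v\alpha_x(\sigma)$, and the other points above $x$ give its conjugates. In the same way $(x,y)\in\hat U(K)$ determines, up to conjugation, a lift $\beta_{x,y}:\Gal(K)\to\hat G$ of $\alpha_x$. The following is an instance of the field crossing argument, cf.~\cite[Section 24.1]{FJ}.

\begin{lemma}\label{lem:twist}
Let $K\supseteq P$ be PAC.
\begin{enumerate}[$(a)$]
\item Every homomorphism $\Gal(K)\to G$ is of the form $\alpha_x$ with $x\in U(K)$.
\item For $x\in U(K)$, every lift $\beta:\Gal(K)\to\hat G$ of $\alpha_x$ is of the form $\beta_{x,y}$ with $(x,y)\in\hat U(K)$.
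\end{enumerate}
\end{lemma}

\begin{proof}
For (b), let $v$ be the point that defines $\alpha_x$. The rule $\sigma*w=\sigma(w)\beta(\sigma)^{-1}$ defines a continuous semilinear action of $\Gal(K)$ on $\hat V_{K_s}$. It preserves the fibre above $v$, because $\sigma(v)\alpha_x(\sigma)^{-1}=v$. By Galois descent and Lemma~\ref{lem:covers}(b), this fibre descends to a geometrically integral curve over $K$, which has a rational point. This is a point $w$ above $v$ with $\sigma(w)=w\beta(\sigma)$ for all $\sigma$, and its image in $\hat U$ is the desired $K$-rational point $(x,y)$. Part (a) is proven in the same way, using $V$ and Lemma~\ref{lem:covers}(a).
\end{proof}

\subsection{A sentence with three variables}

By Lemma~\ref{lem:covers}(c), for $x\in U(K)$ the polynomial $f_D(x,Z)$ has a root in $K$ if and only if the image of $\alpha_x$ lies in a conjugate of $D$, and likewise for $\hat f_D$ and $\beta_{x,y}$. For $D\leq G$ let $s_D$ be the product of the $f_{D'}$ for which $D'$ is conjugate to a proper subgroup of $D$. Let $\hat s$ be the product of the $\hat f_D$ for which $D\leq\hat G$ is not large. Then:
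\begin{enumerate}[(I)]
\item The image of $\alpha_x$ is conjugate to $D$ if and only if $f_D(x,Z)$ has a root in $K$ and $s_D(x,Z)$ has none. In particular, $\alpha_x$ is surjective if and only if $s_G(x,Z)$ has no root in $K$.
\item The image of $\beta_{x,y}$ is large if and only if $\hat s(x,y,Z)$ has no root in $K$.
\end{enumerate}

\begin{definition}
Let $\varphi_{\mathcal{T}}(x,y,z)$ be the disjunction of the formulas
\begin{align}
 &[\,x=0\wedge d(y)\neq0\,]\;\wedge\; s_G(y,z)\neq0,\label{eqn:start}\\
 &[\,x\neq0\wedge d(x)=0\,],\label{eqn:skip}\\
 &[\,d(x)\neq0\wedge f_D(x,y)=0\,]\;\wedge\; s_D(x,z)\neq0,\label{eqn:proper}\\
 &[\,d(x)\hat d(x,y)\neq0\,]\;\wedge\; s_G(x,z)\,\hat s(x,y,z)\neq0,\label{eqn:lift}
\end{align}
with one formula (\ref{eqn:proper}) for each proper subgroup $D$ of $G$, up to conjugacy, that is not bad. Clearing denominators or lifting coefficients to $\mathbb{Z}$, we regard it as a quantifier-free formula in the language of rings.
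\end{definition}

\begin{proposition}\label{prp:sentence}
A PAC field $K\supseteq P$ satisfies $\forall x\exists y\forall z\,\varphi_{\mathcal{T}}$ if and only if $\Gal(K)$ is admissible.
\end{proposition}

\begin{proof}
The conditions in square brackets do not involve $z$, and they exclude each other by $d(0)=0$ and Lemma~\ref{lem:covers}(d). So $\forall z\,\varphi_{\mathcal{T}}$ holds at $(x,y)$ if and only if one and the same disjunct holds for all $z$. We evaluate $\exists y\forall z\,\varphi_{\mathcal{T}}$ at each $x\in K$.

At $x=0$ it says, by (\ref{eqn:start}) and (I), that $\alpha_y$ is surjective for some $y\in U(K)$. By Lemma~\ref{lem:twist}(a) this is condition $(i)$ of Definition~\ref{def:admissible}. At the other zeros of $d$ it is true by (\ref{eqn:skip}). At $x\in U(K)$ it says, by (I) and (II), that either the image of $\alpha_x$ is a proper subgroup that is not bad, or $\alpha_x$ is surjective and some $\beta_{x,y}$ has large image. By Lemma~\ref{lem:twist}(b), the second alternative means that $\alpha_x$ is surjective and has a lift with large image. Since $G$ is not bad and the $\alpha_x$ exhaust all homomorphisms $\Gal(K)\to G$, these statements for all $x\in U(K)$ together amount to $(ii)$ and $(iii)$.
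\end{proof}

\subsection{Proof of Theorem~\ref{thm:undec}}\label{proof:undec}

Let $P$ have characteristic $p$, and let $\psi_{\mathcal{T}}$ be the sentence $\exists x\forall y\exists z\,\neg\varphi_{\mathcal{T}}$, which is computable from $\mathcal{T}$. Every projective profinite group is the absolute Galois group of a perfect PAC field of characteristic $p$, by Lemma~\ref{lem:realize} applied to $K=P_s$. So Propositions~\ref{prp:groups} and~\ref{prp:sentence} give the following. If $\mathcal{T}$ has no tiling, then $\psi_{\mathcal{T}}$ holds in all PAC fields of characteristic $p$. If $\mathcal{T}$ has a tiling, then $\psi_{\mathcal{T}}$ fails in a perfect PAC field of characteristic $p$, whose absolute Galois group can be chosen finitely generated if the tiling is periodic.

We now modify $\psi_{\mathcal{T}}$, without changing its meaning in characteristic $p$, so that in the first case it holds in {\em all} PAC fields. For $p>0$ we add the disjunct $p\neq0$ to its quantifier-free part. For $p=0$, the objects of Lemma~\ref{lem:covers} spread out over $\mathbb{Z}[1/m]$ for some $m\geq1$ and keep the properties (a)--(d) modulo every prime not dividing $m$. Such an $m$, divisible by all denominators that occur, can be computed by quantifier elimination for algebraically closed fields. Proposition~\ref{prp:sentence} then holds for the same formula in every characteristic not dividing $m$, and we add the disjunct $m=0$.

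Part (a) now follows from Berger's theorem, since all theories mentioned there are computably enumerable. Part (b) follows from the theorem of Gurevich and Koryakov, applied to the set of those $\mathcal{T}$ for which $\psi_{\mathcal{T}}$ holds in every member of $\mathcal{K}$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:main}

If $\exists\forall\exists$ is not a subsequence of $\pi$, then the letters $\exists$ in $\pi$ are consecutive. So $\pi$ has the form $\forall^*\exists^*\forall^*$, and Theorem~\ref{thm:dec}(b) applies. Otherwise, inserting quantifiers over unused variables reduces the $\exists\forall\exists$-theory to the $\pi$-theory, and Theorem~\ref{thm:undec}(b) applies to each of the classes in question.

\section{Valued fields with PAC residue field}\label{sec:valued}

\noindent
In this last section we transfer our results to valued fields. For $p=0$ let $\mathbf{T}_p$ be the theory of henselian valued fields of residue characteristic zero. For $p>0$ let it be the theory of tame valued fields of characteristic $p$, that is, of henselian defectless valued fields of characteristic $p$ with perfect residue field and $p$-divisible value group. This theory is computably axiomatized, and it holds in the power series field $\Hahn{k}$ whenever $k$ is perfect of characteristic $p$ and the ordered abelian group $\Delta$ is $p$-divisible (a condition we ignore if $p=0$).

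We use the Ax--Kochen--Ershov principles for $\mathbf{T}_p$, which for $p>0$ are due to Kuhlmann \cite[Theorem 1.4]{Kuhlmann}: two models are elementarily equivalent if their residue fields and their value groups are, and an extension of models is elementary if the extensions of residue fields and of value groups are. For a sentence or theory in the language of rings, $\iota_{\mathbf{k}}$ denotes its relativization to the residue field sort, as in \cite{AF}.

\begin{lemma}\label{lem:valued}
Let $(K,v)\models\mathbf{T}_p$ have PAC residue field $k$ and value group $\Delta$. Every $\Sigma_3$-sentence true in $(K,v)$ is true in $\Hahn{k_L}$ for some finite Galois extension $L/k$.
\end{lemma}

\begin{proof}
The sentence holds in $\Hahn{k}$. Let $k\subseteq k'\subseteq F$ be as in Proposition~\ref{prp:sandwich}, and note that all three fields are perfect. Then $\Hahn{k}\prec\Hahn{F}$. Moreover, $F$ embeds over $k'$ into an elementary extension $k''$ of $k'$, and $\Hahn{k'}\prec\Hahn{k''}$, so $\Hahn{k'}\prec_\exists\Hahn{F}$. By Remark~\ref{rem:sandwich} the sentence holds in $\Hahn{k'}$. This field is elementarily equivalent to $\prod_L\Hahn{k_L}/\UU$, and we conclude by \L{}o\'s's theorem.
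\end{proof}

\subsection{Proof of Theorem~\ref{thm:valued}}

The theory $\mathbf{T}_p\cup\iota_{\mathbf{k}}\PAC$ is computably axiomatized, so for decidability it suffices to enumerate the $\Sigma_3$-sentences $\psi$ consistent with it. We claim that these are exactly those for which
$$
 \mathbf{T}_p\cup\iota_{\mathbf{k}}T_{\mathbf{d}}\cup\{\chi\}\vdash\psi
$$
for some datum $\mathbf{d}$ with characteristic $p$ and $e=0$, and some sentence $\chi$ about the value group that holds in a $p$-divisible ordered abelian group. Each theory on the left has a model, by Lemma~\ref{lem:data}(a). Conversely, a consistent $\psi$ holds in some $\Hahn{k_L}$ by Lemma~\ref{lem:valued}. By the Ax--Kochen--Ershov principle and compactness, it follows from $\mathbf{T}_p$ together with one sentence true in $k_L$ and one sentence $\chi$ true in $\Delta$, and Lemma~\ref{lem:data}(b) provides $\mathbf{d}$. This proves the claim. The possible $\chi$ can be listed because the theory of ordered abelian groups is decidable \cite{Gurevich}, so we obtain the desired enumeration.

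The residue fields of the models of $\mathbf{T}_p\cup\iota_{\mathbf{k}}\PAC$ are precisely the perfect PAC fields of characteristic $p$, and $\iota_{\mathbf{k}}$ preserves prefixes. The undecidability statement therefore follows from Theorem~\ref{thm:main}.

\end{document}
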